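# Kawai's theorem for opers with poles of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawai's theorem, extended to orbifolds by Takhtajan, says that the monodromy of projective structures pulls the Goldman form back to the canonical symplectic form on the cotangent bundle of Teichmüller space. We extend it to opers for any simple group, in any genus, with poles of any order, where the monodromy includes Stokes data. For $PGL_2$ we deduce that the monodromy map from meromorphic quadratic differentials to the Fock–Goncharov moduli space is Poisson. This answers questions of Allegretti–Bridgeland and Sérandour.

## 1. Introduction

### Known results

A Bers section identifies the space of projective structures on a closed surface with the cotangent bundle of Teichmüller space. Kawai [Ka] proved that the monodromy map is then symplectic for Goldman's form [Go]; see also [L, BKN]. Takhtajan [T] proved this for surfaces with cusps and orbifold points; see also [AGB]. Iwasaki [I] and Korotkin [Ko] treat second order equations with regular singularities.

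Sanders [Sa] extended Kawai's theorem to $G$-opers without poles and proved that their monodromy map is an immersion. The immersion property is also known for parabolic $SL_r$-opers [BDHP] and for certain cyclic opers on the sphere [Al].

For projective structures with irregular singularities, Allegretti and Bridgeland constructed the monodromy map. They asked whether it is Poisson for natural reference projective structures [AB, §1.7.3]. Gupta–Mj [GM] and Sérandour [Se] proved local biholomorphism theorems for it, and the introduction of [Se] lists the symplectic property as open. Boalch's theorem [B1] concerns a different map, in which the curve and the irregular types are fixed and the connection is not required to be an oper.

### New results

Let $G$ be a complex simple group of adjoint type, with Cartan subalgebra $\mathfrak h$. Normalize the invariant form $\langle\,,\rangle$ so that it is $\operatorname{tr}xy$ on the principal $\mathfrak{sl}_2$.

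Consider a holomorphic family, over a polydisc $S$, of compact Riemann surfaces $C$ of genus $g$. Each carries a set $P$ of $n$ marked points, local coordinates $z_p$ at these points, and a $G$-oper with poles in $P$. We assume that the family is *admissible* (Definition 1): the formal types at the poles do not degenerate and the formal monodromies are constant. Ramified and resonant poles are allowed. The following objects are defined precisely in §2.

* $\Omega$ is the pullback to $S$ of the Goldman form on monodromy and Stokes data.
* $\sigma$ is a *reference family*: a holomorphic family of projective structures with at most regular singularities in $P$ and constant conjugacy classes of local monodromy. It is *Lagrangian* if its own Goldman form $\Omega^\sigma$ vanishes. Bers sections are Lagrangian (§4).
* The projective structure underlying the oper is $\sigma+\phi$, with $\phi$ a meromorphic quadratic differential. Pairing $\phi$ with the variation of $(C,P,z_p)$ gives the Liouville form $\vartheta$.
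* $Q_p=\sum_{k>0}Q_{p,k}z_p^{-k}$ is the irregular type at $p$, and $u_{p,k}\in\mathfrak h$ are the coefficients of the formal Miura form of the oper.

**Theorem A.** For every admissible family,
$$\Omega=\Omega^\sigma+d\Theta,\qquad \Theta=\vartheta-2\pi i\sum_{p\in P}\sum_{k>0}\langle u_{p,k},dQ_{p,k}\rangle .$$

The sum is empty for regular singularities. The theorems of Kawai and Takhtajan and the formula of Sanders are special cases.

Next let $G=PGL_2$ and $n\ge1$. Fix integers $m_p\ge2$ with $E:=6g-6+\sum(m_p+1)>0$. Let $\mathcal Q$ be the $E$-dimensional space of marked triples $(C,P,\phi)$, where $\phi$ has a pole of order exactly $m_p$ if $m_p\geq3$, and at most $2$ if $m_p=2$. It has a canonical Poisson bracket, obtained by reduction of a cotangent bundle (§5.1).

Let $\sigma$ be a reference family over the Teichmüller space $\mathcal T_{g,n}$. If $g=0$ and $n\le2$, take the standard structure on $\mathbb P^1$. Given an ideal triangulation with exchange matrix $\epsilon$, let $X_1,\dots,X_E$ be the Fock–Goncharov coordinates of the framed monodromy of $\sigma+\phi$ (§5.3).

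**Theorem B.**

1. Where $\phi$ has simple zeros and poles of order exactly $m_p$, the periods $Z_\gamma=\int_\gamma\sqrt\phi$ over anti-invariant cycles of the spectral double cover satisfy $\{Z_\gamma,Z_{\gamma'}\}=\gamma\cdot\gamma'$.
2. If $\sigma$ is Lagrangian, then wherever the coordinates are defined,
$$\{X_j,X_k\}=\epsilon_{jk}X_jX_k .$$
3. Conversely, if the identity in (2) holds on a nonempty open set, then $\sigma$ is Lagrangian.

Part (1) identifies the canonical bracket with the period bracket, as in [BKN, Ko]. Parts (2) and (3) answer the questions of [AB] and [Se], and determine exactly which reference families work.

Finally, let $G$ be arbitrary. Let $\mathcal B$ be the deformation space of pointed curves with unramified irregular types whose leading terms are regular. Let $\mathrm{Op}\to\mathcal B$ be the space of opers with these irregular types and fixed exponents, nonresonant at the regular singular points. The precise definitions are in §6.

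**Theorem C.** For Lagrangian $\sigma$, the form $\Theta$ defines a surjective submersion $\pi:\mathrm{Op}\to T^*\mathcal B$ whose fibres are affine spaces, and $\Omega=\pi^*\omega_{\rm can}$. The monodromy map on $\mathrm{Op}$, including Stokes data, is an immersion.

For general $G$, the Goldman form on Stokes data means the cup product of §2.3. This is the Atiyah–Bott integral, extended to irregular connections in the manner of [B1]. We do not compare it with the quasi-Hamiltonian construction of [BY]. For $PGL_2$ we prove that it is the Fock–Goncharov form.

As in [T], the proof is a Riemann bilinear relation. The observation that the higher differentials do not contribute in the interior goes back to [Sa]. The main new step is the evaluation of the contribution of a pole in the Miura gauge.

## 2. Definitions

Throughout, we shrink $S$ when necessary.

### 2.1 Opers and the Liouville form

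Write $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$, $\mathfrak b=\mathfrak h\oplus\mathfrak n$ and $\mathfrak b_-=\mathfrak h\oplus\mathfrak n_-$, with groups $N$, $B$, $B_-$. Let $(\mathsf e,2\check\rho,\mathsf f)$ be a principal triple with $\mathsf e\in\mathfrak n$ and $\check\rho\in\mathfrak h$, so that $\langle\mathsf e,\mathsf f\rangle=1$. Grade $\mathfrak g=\bigoplus\mathfrak g_j$ by $\operatorname{ad}\check\rho$. Then
$$V:=\ker\operatorname{ad}\mathsf e=\bigoplus_{j\ge1}V_j\subset\mathfrak n,\qquad V_1=\mathbb C\mathsf e,\qquad \mathfrak g=V\oplus[\mathsf f,\mathfrak g].$$

In any local coordinate, an oper has a unique canonical form [BD, F]
$$\nabla=d-A,\qquad A=(\mathsf f+v)\,dz,\qquad v=\sum v_j,\quad v_j\in V_j,\quad v_1=q\,\mathsf e .$$
The transition functions between these frames do not depend on the oper. They lie in the Borel subgroup $B_0$ of the principal $PGL_2$. The equations $\psi''=q\psi$ define a projective structure, and $v_j$ is a $(j+1)$-differential for $j\geq 2$. We require $v$ to be meromorphic at $P$.

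A reference family gives a connection $A^\sigma=(\mathsf f+q^\sigma\mathsf e)dz$ on the same bundle, with $q^\sigma=O(z_p^{-2})$. Thus
$$A=A^\sigma+\Phi,\qquad \Phi=\Big(\phi\,\mathsf e+\sum_{j\ge2}v_j\Big)dz .$$

Choose a smooth trivialization over $S$ of the family of curves and $B_0$-bundles. Choose it so that, near each $p$, the coordinate $z_p$ and its frame do not depend on $s\in S$. The symbols $\delta,\delta_1,\delta_2$ denote derivatives along constant vector fields on $S$ in this trivialization.

If $w$ is a local coordinate on the fibres depending holomorphically on $s$, then $\mu=(\delta w)_{\bar w}$ is a globally defined Beltrami differential vanishing near $P$. Put
$$\vartheta(\delta)=\int_C\phi\,\mu\;dw\wedge d\bar w. \tag{1}$$
This is the Serre pairing of $\phi$ with the Kodaira–Spencer class of $(C,P,z_p)$, so $\vartheta$ is a holomorphic 1-form on $S$.

### 2.2 Local theory at a pole

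Write $z=z_p$.

**Definition 1.** The family is *admissible* if at each $p$, for some $t=z^{1/r}$, the equation $dY=AY$ has a formal solution
$$\hat Y=\hat H\,e^{Q}z^\Lambda,\qquad \hat H=M\hat F,$$
with the following properties.

* $M(t,s)$ is $G$-valued, holomorphic for small $t\neq0$, and meromorphic along $t=0$.
* $\hat F\in G(\mathcal O(S)[[t]])$ equals $1$ at $t=0$.
* $Q=\sum_{k>0}Q_kz^{-k}\in t^{-1}\mathfrak h[t^{-1}]$ is holomorphic in $s$. For each root $\alpha$, the degree of $\alpha(Q)$ is independent of $s$.
* $\Lambda\in\mathfrak b_-$ commutes with $Q$. Both $\Lambda$ and the formal monodromy $\hat Y(z)^{-1}\hat Y(e^{2\pi i}z)\in G$ are independent of $s$.

Every single meromorphic connection has such a formal solution, by the Hukuhara–Turrittin–Levelt theorem for $G$ [BV]. So the definition only restricts the dependence on $s$.

*Regular singularities.* Suppose that $v_j=O(z^{-j-1})$ for all $j$, and that the conjugacy class of the local monodromy is constant. Choose a solution $Y$, holomorphic in $s$, with constant monodromy $T$. Some power $T^r$ lies in a connected commutative subgroup, so $T^r=e^{2\pi ir\Lambda}$, and after conjugation $\Lambda\in\mathfrak b_-$. Then $M=Yz^{-\Lambda}$ is single valued in $t$ and has moderate growth. Hence the family is admissible at $p$, with $Q=0$. In particular, reference families are admissible.

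The next lemma is classical for $GL_n$ (see [W]). We include a proof for $G$ with parameters.

**Lemma 2.** Fix $s_0\in S$ and a direction at $p$. On a sector around this direction, and for $s$ near $s_0$, there is a holomorphic solution $Y=He^Qz^\Lambda$ with $H\sim\hat H$ uniformly in $s$.

*Proof.* Let $x=\mathrm{const}/t$ be such that the given direction is $x\to+\infty$. The Borel–Ritt theorem with parameters, applied to $\log\hat F$, gives a $G$-valued function $H_0\sim\hat H$. The gauge transformation $H_0^{-1}$ turns $A$ into $A^0+R\,dx$, where $A^0=(Q'+\Lambda/z)dz$ and $R\sim0$. We can take $H=H_0e^U$ provided that $U\sim0$ and
$$dU-[A^0,U]=\frac{\operatorname{ad}U}{e^{\operatorname{ad}U}-1}\,R\,dx. \tag{2}$$

Split $\mathfrak g$ into eigenspaces of $\operatorname{ad}Q$. They are stable under $\operatorname{ad}\Lambda$. Each eigenvalue $\kappa$ is either zero or a polynomial $c(s)x^l+\cdots$ with $l\geq1$ and $c(s_0)\ne0$. On the cone $D=\{|\arg(x-x_0)|\le\varepsilon\}$, a right inverse of the left side of (2) is given on each eigenspace by
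$$(IF)(x)=\int^x e^{\kappa(x)-\kappa(y)}\big(z(x)/z(y)\big)^{\operatorname{ad}\Lambda}F(y)\,dy .$$
We use the following paths.

1. If $\kappa=0$ or $\operatorname{Re}c(s_0)>0$, take the horizontal ray from $+\infty$.
2. If $\operatorname{Re}c(s_0)<0$, take the segment from $x_0$.
3. If $\operatorname{Re}c(s_0)=0$, come from infinity along the side of $D$ on which $\operatorname{Re}\kappa\to+\infty$, and then move vertically to $x$.

Take $\varepsilon$ small, $x_0>0$ large and $s$ near $s_0$. Then $\operatorname{Re}\kappa$ is nonincreasing along every path. In cases 1 and 3 we have $|y|\ge|x|/2$. In case 2 we have $\operatorname{Re}(\kappa(x)-\kappa(y))\le-c'|x-y|$ with $c'>0$, and $|x/y|^{\pm1}\le1+|x-y|$. The factor containing $\Lambda$ is bounded by a constant times a fixed power of $\max(|x/y|,|y/x|)$. Hence there is $b$ such that, for all $a\ge0$,
$$\sup_D|x|^a|IF|\le \mathrm{const}_a\,\sup_D|x|^{a+b}|F|,$$
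with constants independent of $x_0$ and $s$.

Since $R\sim0$, the case $a=0$ shows that the integral form of (2) is a contraction on a small ball of bounded holomorphic functions, once $x_0$ is large. The other values of $a$ show that its fixed point satisfies $U\sim0$. ∎

Let $\mathcal M$ be the field of meromorphic functions on $S$. The next lemma is the standard genericity of Miura opers on a punctured disc (compare [F]).

**Lemma 3.** We have $\hat H=\nu\beta$ with $\nu\in N(\mathcal M((t)))$ and $\beta\in B_-(\mathcal M((t)))$. The gauge transformation $\nu^{-1}$ turns $A$ into the *Miura form* $(\mathsf f+u)dz$, where $u$ is $\mathfrak h$-valued,
$$u=Q'+\sum_{k\in\frac1r\mathbb Z,\ k\ge0}u_kz^{k-1}, \tag{3}$$
and $u_0$ is constant.

*Proof.* The Bruhat decomposition gives $\hat H=\nu\dot w\beta$, with $w$ in the Weyl group. The logarithmic derivative of $\nu^{-1}\hat Y=\dot w\beta e^Qz^\Lambda$ lies both in $\mathsf f+\mathfrak b$ and in $\operatorname{Ad}_{\dot w}\mathfrak b_-$. So the latter contains every negative simple root space, which forces $w=1$. The logarithmic derivative therefore lies in $\mathsf f+\mathfrak h$.

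Its $\mathfrak h$-part is $Q'+\Lambda_{\mathfrak h}/z+\beta_0'\beta_0^{-1}$, where $\beta_0$ is the torus part of $\beta$. Now $\beta_0$ is $t^{\check\lambda}$ times an invertible power series, for some integral coweight $\check\lambda$. This gives (3), with $u_0=\Lambda_{\mathfrak h}+\check\lambda/r$. ∎

In general the $u_k$ are meromorphic on $S$, and Theorem A is an identity of meromorphic forms.

### 2.3 The Goldman form

Let $\tilde C$ be the real oriented blow-up of $C$ at $P$. Let $\mathbb L_{<0}\subset\mathbb L_{\le0}$ be the sheaves on $\tilde C$ of horizontal sections of the adjoint bundle with, respectively, rapid decay and moderate growth at the boundary.

Cover $\tilde C$ by interior discs and by sectors as in Lemma 2. On each member $U_a$ of the cover choose a solution $Y_a$ holomorphic in $s$, using Lemma 2 on the sectors. On overlaps, $Y_b=Y_ag_{ab}(s)$. The elements $g_{ab}\in G$ are the monodromy and Stokes data. Put $\xi_a=\delta Y_a\,Y_a^{-1}$. Then
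$$\nabla\xi_a=\delta A,\qquad \xi_b-\xi_a=\operatorname{Ad}_{Y_a}(\delta g_{ab}\,g_{ab}^{-1}).$$

On every sector at $p$, the section $\xi_a$ is asymptotic to
$$\hat\xi=\delta\hat Y\,\hat Y^{-1}=\delta\hat H\,\hat H^{-1}+\operatorname{Ad}_{\hat H}\delta Q .$$
This series lies in $\mathfrak g((z))$, because the formal monodromy is constant. Hence $(\xi_b-\xi_a)$ is a cocycle with values in $\mathbb L_{<0}$. Its class in $H^1(\tilde C,\mathbb L_{\le0})$, the space of infinitesimal deformations of the Stokes local system, is the derivative of the monodromy map. This class does not depend on the choices, since two moderate primitives of $\delta A$ differ by a section of $\mathbb L_{\le0}$.

The *Goldman form* is the cup product of these classes under $\langle\,,\rangle$. Explicitly, take a partition of unity $\chi_a$ on $\tilde C$ and put
$$\xi=\sum\chi_a\xi_a,\qquad\alpha=\delta A-\nabla\xi .$$
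On $U_a$ we have $\alpha=-\sum_b d\chi_b\,(\xi_b-\xi_a)$. So $\alpha$ is a $\nabla$-closed, rapidly decaying form representing the cocycle, and
$$\Omega(\delta_1,\delta_2)=\int_C\langle\alpha_1\wedge\alpha_2\rangle. \tag{4}$$
Here and below, subscripts $1,2$ on $\alpha$, $\xi$ and $\hat\xi$ refer to $\delta_1,\delta_2$. By Stokes' theorem, (4) depends only on the classes in $H^1(\tilde C,\mathbb L_{\le0})$. For regular singularities $\alpha$ has compact support, and (4) is the usual form on parabolic cohomology [Go, GHJW].

## 3. Proof of Theorem A

**Step 1: the bilinear relation.** Since $\xi_1$ has moderate growth and $\alpha_2$ decays rapidly, we may replace $\alpha_1$ by $\delta_1A$ in (4). Next,
$$\langle\delta_1A\wedge\alpha_2\rangle=\langle\delta_1A\wedge\delta_2A\rangle+d\langle\delta_1A,\xi_2\rangle .$$
The first term vanishes near $P$, where both factors are multiples of $dz$.

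Integrate outside small discs around $P$ and let the radii tend to zero. As $\xi_2\sim\hat\xi_2$, the second term contributes $-2\pi i\sum\operatorname{Res}\langle\delta_1A,\hat\xi_2\rangle$. The bilinear form
$$\mathcal R_p(\eta,\zeta)=\operatorname{Res}_p\langle\eta,\nabla\zeta\rangle$$
on formal series is skew-symmetric, where $\operatorname{Res}$ is the coefficient of $dz/z$. Since $\nabla\hat\xi=\delta A$, we obtain
$$\Omega(\delta_1,\delta_2)=\int_C\langle\delta_1A\wedge\delta_2A\rangle+2\pi i\sum_p\mathcal R_p(\hat\xi_1,\hat\xi_2). \tag{5}$$

**Step 2: the poles.** By Lemma 3, $\hat Y=\nu\hat Y^-$, where $\hat Y^-=\beta e^Qz^\Lambda$ is a $B_-$-valued solution of the Miura form. Therefore
$$\hat\xi=\tau+\operatorname{Ad}_\nu\xi^-,\qquad \tau=\delta\nu\,\nu^{-1}\in\mathfrak n,\qquad \xi^-=\delta\hat Y^-(\hat Y^-)^{-1}\in\mathfrak b_- ,$$
and
$$(\xi^-)'-[\mathsf f+u,\xi^-]=\delta u. \tag{6}$$

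Both $\nabla\hat\xi=\delta A$ and $\nabla\tau$ are $\mathfrak b$-valued, and $\langle\mathfrak n,\mathfrak b\rangle=0$. So $\mathcal R_p$ vanishes on any pair consisting of one of $\tau_1,\tau_2$ and one of $\tau_1,\tau_2,\hat\xi_1,\hat\xi_2$. By gauge invariance and (6),
$$\mathcal R_p(\hat\xi_1,\hat\xi_2)=\mathcal R_p(\hat\xi_1-\tau_1,\hat\xi_2-\tau_2)=\operatorname{Res}\langle\xi_1^-,\delta_2u\rangle\,dz .$$

Only the $\mathfrak h$-part of $\xi_1^-$ contributes. Since $[\mathfrak b_-,\mathfrak b_-]=\mathfrak n_-$, equation (6) says that this part is a primitive of $\delta_1u$. By (3) it equals
$$\sum_{k>0}\delta_1Q_k\,z^{-k}+\mathrm{const}+\sum_{k>0}\delta_1u_k\,\frac{z^k}{k} .$$
Using $\delta_2u_0=0$, we get
$$\mathcal R_p(\hat\xi_1,\hat\xi_2)=\sum_{k>0}\big(\langle\delta_1Q_k,\delta_2u_k\rangle-\langle\delta_1u_k,\delta_2Q_k\rangle\big). \tag{7}$$
This is the value of $-d\sum_k\langle u_k,dQ_k\rangle$ on $(\delta_1,\delta_2)$.

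For the reference family, $Q=0$. So (5) and (7) also give
$$\Omega^\sigma(\delta_1,\delta_2)=\int_C\langle\delta_1A^\sigma\wedge\delta_2A^\sigma\rangle .$$

**Step 3: the interior.** Substitute $A=A^\sigma+\Phi$ in the integral in (5). Our trivialization preserves the $B_0$-structure. Hence $\delta\Phi$ is $\mathfrak n$-valued and $\langle\delta_1\Phi\wedge\delta_2\Phi\rangle=0$. All the integrands below vanish near $P$, and $\delta_1,\delta_2$ commute. Therefore
$$\int_C\langle\delta_1A\wedge\delta_2A\rangle=\Omega^\sigma(\delta_1,\delta_2)+\delta_1\!\int_C\langle\Phi\wedge\delta_2A^\sigma\rangle-\delta_2\!\int_C\langle\Phi\wedge\delta_1A^\sigma\rangle. \tag{8}$$

In the frame of a coordinate $w$ we have $A^\sigma=(\mathsf f+q^\sigma\mathsf e)dw$. This frame differs from an $s$-independent frame by a $B_0$-valued gauge transformation, which we may take to be $1$ at the value of $s$ considered. Hence $\delta A^\sigma\equiv\mathsf f\,\mu\,d\bar w$ modulo multiples of $dw$ and $\mathfrak b$-valued forms.

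Now $\Phi$ is an $\mathfrak n$-valued multiple of $dw$, and $\langle V_j,\mathsf f\rangle=0$ for $j\ge2$. So
$$\langle\Phi\wedge\delta A^\sigma\rangle=\phi\mu\,dw\wedge d\bar w .$$
Thus (8) is the value of $\Omega^\sigma+d\vartheta$. Together with (5) and (7), this proves Theorem A. ∎

## 4. Regular singularities and Bers sections

Consider $G$-opers with regular singularities and constant local monodromy classes. For Lagrangian $\sigma$, Theorem A reads $\Omega=d\vartheta$, with no condition on the exponents.

Let $\Gamma$ be a cofinite Fuchsian group, and let $P$ consist of its cusps and elliptic points. Let $\sigma$ be the Bers section, given by the quasi-Fuchsian uniformizations $\Gamma^\mu\backslash\mathbb H^\mu$. Its monodromy $\Gamma\to\Gamma^\mu$ is also the monodromy of a family of projective structures on the *fixed* orbifold $\Gamma\backslash\mathbb H^-$, where $\mathbb H^-$ is the lower half-plane. Apply Theorem A to the latter family, with a constant reference. There $\vartheta=0$, so its Goldman form vanishes. Reversing orientation only changes the sign of the Goldman form, so $\sigma$ is Lagrangian.

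The potential of $\sigma$ at $p$ is $(\theta^2-1)/4z^2+O(1/z)$, where $\theta=1/e$ at a point of order $e$ and $\theta=0$ at a cusp. Cusp forms of weight 4 are quadratic differentials with at most simple poles, so adding them preserves the local monodromy classes.

The cusp form used in [T] is $q_T=-2\phi$, and (1) becomes $\vartheta=i\iint q_T\mu\,dx\,dy$. Thus $\Omega=i\omega$, where $\omega$ is the canonical form as normalized in [T]. This is the main theorem of [T].

Lagrangian reference families without poles exist over every $\mathcal T_{g,n}$. For $g\ge2$, use a Bers section of the closed surface. For $g=1$, use the flat structure, whose cocycles take values in an isotropic line. For $g=0$, use the standard structure.

## 5. Proof of Theorem B

Our sign convention is $\omega(V_F,V_{F'})=\{F,F'\}$, where $V_F=\{F,\cdot\}$.

### 5.1 The canonical bracket

Fix $m\ge3$ with $m\ge m_p$ for all $p$. Let $\hat{\mathcal T}$ be the deformation space of $(C,P,z_p\bmod z_p^m)$. Its cotangent spaces are $H^0(C,K^2(mP))$, and (1) is the Liouville form of $T^*\hat{\mathcal T}$.

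The group $J$ of changes of the coordinate jets acts on $T^*\hat{\mathcal T}$. Up to a constant, its moment map pairs a jet of a vector field $\zeta$ with $\phi$ by $\sum\operatorname{Res}\zeta\phi$. So the moment map records the *polar parts* of $\phi$, by which we mean the terms $z_p^{-2},\dots,z_p^{-m}$.

On the locus with the prescribed pole orders the action is locally free. Indeed, a nonzero infinitesimal stabilizer is a global vector field $\zeta$ that vanishes on $P$ and preserves $\phi$. This forces $g=0$, $n\le2$ and $\phi=\mathrm{const}/\zeta^2$, which $E>0$ excludes. Locally, $\mathcal Q$ is the quotient of this locus by $J$. It is a union of symplectic leaves of the Poisson quotient $T^*\hat{\mathcal T}/J$, and this defines its canonical bracket.

The normal form of a quadratic differential at a pole depends only on the order and, for even order, on $(\operatorname{Res}\sqrt\phi)^2$ [St, §6]. So the leaves $L\subset\mathcal Q$ are the components of the level sets of these squared residues, and
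$$\dim L=E-n_0,\qquad n_0=\#\{p:m_p\text{ is even}\}.$$
Each leaf is a Marsden–Weinstein quotient, so its form $\omega_L$ is computed on a level set of the moment map. That is, locally on $L$ we can choose the coordinates $z_p$ so that the polar parts of $\phi$ are constant, and for any such choice
$$\omega_L=d\vartheta. \tag{9}$$

### 5.2 Periods

Suppose $\phi$ is as in part (1). On a leaf, choose coordinates at all zeros and poles in which $\phi$ has its normal form. They are obtained from a primitive of $\sqrt\phi$ by the implicit function theorem, so they depend holomorphically on $s$. Trivialize the family so that these coordinates are constant.

Let $\lambda=\sqrt\phi$ on the spectral cover $\hat C$. Then $\delta\lambda$ is closed and anti-invariant, and it vanishes near the zeros and poles. Its $(0,1)$-part is $\mu\lambda$, so $\int_{\hat C}\lambda\wedge\delta\lambda=2\vartheta(\delta)$. By (9),
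$$\omega_L(\delta_1,\delta_2)=\int_{\hat C}\delta_1\lambda\wedge\delta_2\lambda .$$
Thus $\delta\mapsto[\delta\lambda]$ is a symplectic map from $TL$ to $H^1(\hat C,\mathbb C)^-$.

The cover has $4g-4+\sum m_p+(n-n_0)$ branch points. By Riemann–Hurwitz, $\dim H^1(\hat C,\mathbb C)^-=E-n_0$. So the map is an isomorphism, and Poincaré duality gives part (1).

### 5.3 Framed monodromy

We recall the construction of [FG, AB]. At a pole with $m_p\ge3$, the equation $\psi''=q\psi$ has formal solutions
$$\hat\psi_\pm=y^{-1/2}\exp\Big(\pm\int y\,dz\Big),\qquad y^2+y^{1/2}(y^{-1/2})''=q. \tag{10}$$
Here $y\in z^{-m_p/2}\mathcal O(S)[[z]]$ is determined recursively and is integrated term by term. The Wronskian of $\hat\psi_\pm$ is a nonzero absolute constant.

There are $m_p-2$ oscillatory directions, in which the leading term of $\int y\,dz$ is imaginary. They cut a small disc into $m_p-2$ sectors. Each sector counts as a *marked point* and carries the line of recessive solutions.

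Each $p$ with $m_p=2$ is also a marked point, called a puncture. As in [AB], we exclude the case where its local monodromy is trivial in $PGL_2$, and we choose an invariant line. This choice amounts to adjoining square roots of Casimir functions, so the bracket is still defined, leaf by leaf.

For each marked point $o$, let $\psi_o$ span its line. We view solutions as horizontal vectors in a local $SL_2$-lift of the connection. The sign ambiguities of the lift will not matter.

An ideal triangulation has $E$ interior edges. Its boundary edges join adjacent sectors. For an edge with ends $o,o'$, put $W_{oo'}=\det(\psi_o,\psi_{o'})$, continuing the solutions along the edge. The chart of the triangulation is the set where all these determinants are nonzero.

Let the interior edge $j$ be the diagonal $13$ of a quadrilateral with vertices $1,2,3,4$ in counterclockwise order. Then
$$X_j=\frac{W_{12}W_{34}}{W_{23}W_{14}} .$$
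The entry $\epsilon_{jk}$ is the number of corners of triangles at which side $k$ follows side $j$ clockwise, minus the number at which it follows counterclockwise. Self-folded triangles are handled on the universal cover.

If $g>0$ or there are at least three marked points, these charts, for all triangulations and choices of invariant lines, cover the image of the monodromy map [AB, Theorems 1.1 and 1.2]. So part (2) says that this map is Poisson.

From now on, $S$ is a small open set in a leaf $L$, with coordinates $z_p$ as in (9).

**Lemma 4.** The family $\sigma+\phi$ over $S$ is admissible, and $\Omega=\Omega^\sigma+\omega_L$.

*Proof.* The polar parts of $\phi$ and $q^\sigma$ are constant, so $\delta q=O(1/z)$. At a puncture, the eigenvalue ratio of the monodromy is therefore constant. It determines the conjugacy class of a nontrivial element of $PGL_2$, so the discussion of regular singularities in §2.2 applies.

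If $m_p\ge3$, then (10) gives $y=\sqrt q+O(z^{m_p/2-2})$, and hence $\delta y=O(z^{-1/2})$. So the terms of $y$ of degree at most $-1$ are constant. Thus (10) provides a formal solution as in Definition 1 with constant $Q$. Now apply Theorem A and (9). ∎

Normalize $\psi_o$ as follows. In a sector, it is the recessive solution asymptotic to one of $\hat\psi_\pm$. At a puncture, it is $Yc$, where $Y$ has constant monodromy and $c$ is a constant eigenvector. A change of branch multiplies $\psi_o$ by a factor independent of $s$. So for each edge $j=oo'$ the quantity
$$\ell_j(\delta)=\delta\log W_{oo'}$$
is well defined. The next lemma is an analogue, with Stokes data, of Penner's formula for the Weil–Petersson form [P]. See [BT] for a related formula for polynomial systems on the sphere.

**Lemma 5.** With sums over interior edges,
$$\delta\log X_k=\sum_j\ell_j(\delta)\,\epsilon_{jk},\qquad \Omega(\delta_1,\delta_2)=\sum_{j,k}\ell_j(\delta_1)\,\epsilon_{jk}\,\ell_k(\delta_2).$$

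*Proof.* A recessive solution is determined by its asymptotic expansion. So whenever a small sector $U_a$ meets the sector $o$, one column of $Y_a$ is $\psi_o$, up to a factor independent of $s$. If $U_a$ contains an oscillatory direction, its two columns are the solutions attached to the two adjacent marked points. Hence $\ell_j=0$ on boundary edges. The first formula now follows from the definition of $X_k$.

It also follows that $\xi_a\psi_o=\delta\psi_o$ where $U_a$ meets the sector $o$. The same holds at punctures. Average with the partition of unity and apply $\nabla$. Near each marked point this gives
$$\xi\psi_o=\delta\psi_o,\qquad\alpha\psi_o=0. \tag{11}$$
In particular, $\operatorname{tr}(\alpha_1\wedge\alpha_2)=0$ on small discs around $P$. Remove these discs. The interior edges cut what remains into truncated triangles $\Delta$. Each is bounded by interior edges and by circular arcs on which (11) holds for one of its vertices.

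On $\Delta$, let $Y_\Delta$ be the $PGL_2$-valued solution that sends three fixed points of $\mathbb P^1$ to the lines at the three vertices. Put $\xi_\Delta=\delta Y_\Delta Y_\Delta^{-1}$. There are numbers $c_o^\Delta$ with
$$\delta\psi_o=\xi_\Delta\psi_o+c^\Delta_o\psi_o,\qquad c^\Delta_o+c^\Delta_{o'}=\ell_{oo'}. \tag{12}$$
The section $\eta_\Delta=\xi_\Delta-\xi$ satisfies $\nabla\eta_\Delta=\alpha$. Near $o$ it satisfies $\eta_\Delta\psi_o=-c_o^\Delta\psi_o$. By Stokes' theorem,
$$\Omega(\delta_1,\delta_2)=\sum_\Delta\int_{\partial\Delta}\operatorname{tr}\big(\eta_\Delta(\delta_1)\,\alpha_2\big).$$
The circular arcs contribute nothing, since there $\eta_\Delta$ preserves the line of $\psi_o$ and $\alpha_2$ kills it.

Consider an interior edge $j$, oriented from vertex $1$ to vertex $3$. The triangle $\Delta=134$ is on its left and $\Delta'=123$ is on its right. Let $h$ be the horizontal endomorphism with $h\psi_1=\psi_1$ and $h\psi_3=-\psi_3$. By (12),
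$$\eta_\Delta-\eta_{\Delta'}=(c_1^{\Delta'}-c_1^\Delta)\,h=\tfrac12(\ell_{12}-\ell_{23}+\ell_{34}-\ell_{14})\,h=\tfrac12(\delta\log X_j)\,h .$$
Also,
$$\int_j\operatorname{tr}(h\alpha)=\big[\operatorname{tr}(h\eta_\Delta)\big]_1^3=2c_3^\Delta+2c_1^\Delta=2\ell_j .$$
So the edge $j$ contributes $(\delta_1\log X_j)\,\ell_j(\delta_2)$. Summing over $j$ and using the first formula gives the second. ∎

### 5.4 End of the proof

First we show that $\operatorname{rank}\epsilon\le E-n_0$. Assign a number $b_o$ to each marked point, and put $b_j=b_o+b_{o'}$ for each edge $j=oo'$. The alternating sum of the $b_j$ around any quadrilateral is zero. So if $b_j=0$ on all boundary edges, then $(b_j)$ lies in $\ker\epsilon$. This condition leaves one free parameter for each puncture and one for each pole with an even number of sectors, that is, $n_0$ in all. The map $(b_o)\mapsto(b_j)$ is injective, as one sees on each triangle. This proves the bound.

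Put $x_j=\log X_j$. The leaves of the bracket $\{x_j,x_k\}=\epsilon_{jk}$ have tangent space $\mathcal I=\{\ell\epsilon:\ell\in\mathbb C^E\}$, and their symplectic form is
$$\omega_\epsilon(\ell\epsilon,\ell'\epsilon)=\sum\ell_j\epsilon_{jk}\ell'_k .$$
Lemmas 4 and 5 say that $dx$ maps $TL$ into $\mathcal I$, and that
$$x^*\omega_\epsilon=\omega_L+\Omega^\sigma. \tag{13}$$

Suppose $\Omega^\sigma=0$. Then $dx$ is injective on $TL$, because $\omega_L$ is nondegenerate. Since $\dim\mathcal I\le E-n_0=\dim L$, it is a symplectic isomorphism onto $\mathcal I$. This holds on every leaf, which proves part (2). It also shows that $\dim\mathcal I=\dim L$.

Conversely, suppose that $x$ is Poisson on a nonempty open set. Then $dx(TL)=\mathcal I$. We still have $\dim\mathcal I=\dim L$, by the previous paragraph applied to the same projective structures with a Lagrangian reference. So $dx$ is a symplectic isomorphism, and (13) shows that $\Omega^\sigma$ pulls back to zero on an open subset of $L$.

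If $2g-2+n\le0$, there is nothing to prove. Otherwise $H^1(C,K^2(P))=0$, so the differentials with given polar parts form an affine bundle over $\hat{\mathcal T}$. Hence $L\to\mathcal T_{g,n}$ is a submersion. The holomorphic form $\Omega^\sigma$ then vanishes on an open set, and so everywhere. This proves part (3). ∎

## 6. Proof of Theorem C

### 6.1 The spaces

Assume $2g-2+n>0$. Work over an open set $U\subset\mathcal T_{g,n}$ on which the coordinates $z_p$ and a Lagrangian reference family have been chosen. Fix integers $k_p\ge0$. A point of $\mathcal B$ is a point of $U$ together with, for each $p$ with $k_p\ge1$, an irregular type
$$Q_p=\sum_{k=1}^{k_p}Q_{p,k}z_p^{-k},\qquad Q_{p,k}\in\mathfrak h,\quad Q_{p,k_p}\text{ regular}.$$

At $p$, write $k=k_p$ and $v_j=z^{-(j+1)(k+1)}\tilde v_j$. The gauge transformation $z^{(k+1)\check\rho}$ turns $A$ into
$$z^{-k-1}\big(\mathsf f+\tilde v+(k+1)z^k\check\rho\big)\,dz. \tag{14}$$
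A point of $\mathrm{Op}$ is a point of $\mathcal B$ together with an oper satisfying the following conditions.

* If $k_p\ge1$, it has an unramified formal Miura form (3) with the given $Q_p$ and a fixed value of $u_{p,0}$.
* If $k_p=0$, then $\tilde v$ is holomorphic and $\tilde v(0)$ has a fixed value. This value is such that $\operatorname{ad}(\mathsf f+\tilde v(0)+\check\rho)$ has no nonzero integer eigenvalue.

### 6.2 The submersion

Let $k\ge1$. In the canonical form of $\mathsf f+u$, the component $v_j$ is a differential polynomial in $u$. It is homogeneous of weight $j+1$ when $u$ and $d/dz$ have weight 1. The part without derivatives is the map $\chi:\mathfrak h\to V$ for which $\mathsf f+u$ is $N$-conjugate to $\mathsf f+\chi(u)$. By Kostant's theorem [Kos], $\chi$ is the quotient by the Weyl group, so it is a local isomorphism at regular points.

Write $u=z^{-k-1}\tilde u$. In the expression for $\tilde v$, every term with a derivative carries a factor $z^k$. So $\tilde v(0)=\chi(\tilde u(0))$. For $l\ge1$, the $l$-th Taylor coefficient of $\tilde v$ is $d\chi_{\tilde u(0)}$ applied to that of $\tilde u$, plus a polynomial in the earlier coefficients of $\tilde u$.

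It follows that $u$ is determined by the oper and $\tilde u(0)$, and depends holomorphically on them. Moreover, given $\tilde u(0)$, prescribing $Q,u_0,\dots,u_k$ is equivalent to prescribing the first $2k+1$ Taylor coefficients of $\tilde v$. Put
$$D_j=\sum_p\big((j-1)(k_p+1)+1\big)\,p .$$
Since $\deg D_j\ge jn$, we have $H^1(C,K^{j+1}(D_j))=0$. So these coefficients can be prescribed independently at all the poles. Thus $\mathrm{Op}$ is an affine bundle over the space of points of $\mathcal B$ together with values of $u_{p,1},\dots,u_{p,k_p}$. Its fibres are modelled on
$$\bigoplus_{j\ge1}V_j\otimes H^0(C,K^{j+1}(D_j)).$$

At each point of $\mathrm{Op}$, the form $\Theta$ is the pullback of a covector on $\mathcal B$. This defines $\pi:\mathrm{Op}\to T^*\mathcal B$, and $\Theta$ is the pullback of the Liouville form. The components of $\pi$ along the $dQ_{p,k}$ are $-2\pi i\,u_{p,k}$. Its component along $U$ is $\vartheta$, which maps the summand $j=1$, namely $H^0(C,K^2(P))$, isomorphically onto the cotangent space of $U$. So $\pi$ is a surjective submersion. Its fibres are affine spaces modelled on the summands with $j\ge2$.

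It remains to check admissibility. If $k=0$, nonresonance gives a solution $Fz^\Lambda$ of (14), with $F$ holomorphic and $\Lambda$ constant.

If $k\ge1$, the leading coefficient of (14) is conjugate to the regular element $\tilde u(0)$. The usual formal diagonalization [B2] gives a solution $Fe^{Q^*}z^\Lambda$ with $F\in G(\mathcal O(S)[[z]])$. Here $Q^*$ and $\Lambda\in\mathfrak h$ are holomorphic in $s$, and $Q^*$ has the same leading term as $Q$. Apply Lemma 3 to each single oper. By the uniqueness just proved, the resulting Miura form is $u$. Hence $Q^*=Q$, and $u_0-\Lambda$ is an integral coweight, so $\Lambda$ is constant.

Theorem A now gives $\Omega=d\Theta=\pi^*\omega_{\rm can}$.

### 6.3 The immersion

Suppose the class of $\delta$ in $H^1(\tilde C,\mathbb L_{\le0})$ is zero. Then $\Omega(\delta,\cdot)=0$, so $\delta$ is tangent to a fibre of $\pi$. On this fibre the curve and the irregular types are fixed, and we use the constant trivialization.

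Since the class vanishes, we can correct the $\xi_a$ by moderate horizontal sections so that they glue. This gives a global meromorphic section $\zeta$ with
$$\nabla\zeta=\delta v\,dz .$$
In the gauge (14), the series $\hat\xi=\delta F\,F^{-1}$ has no pole. The difference $\zeta-\hat\xi$ is a horizontal Laurent series. By regularity of $Q_{p,k_p}$, or by nonresonance when $k_p=0$, it is $\operatorname{Ad}_F$ of a constant. So $\zeta$ has no pole in the gauge (14).

Suppose $\zeta\ne0$, and let $\zeta_l$ be its nonzero component of lowest degree. It is a holomorphic section of
$$\mathfrak g_l\otimes\Big(K\big(\textstyle\sum(k_p+1)p\big)\Big)^{\otimes l}.$$
The line bundle in brackets has positive degree, so $l\ge0$. The part of degree $l-1$ of the equation $\nabla\zeta=\delta v\,dz$ gives
$$[\mathsf f,\zeta_l]\in V\cap[\mathsf f,\mathfrak g]=0 .$$
But $\ker\operatorname{ad}\mathsf f$ lies in negative degrees, a contradiction. Hence $\zeta=0$, so $\delta v=0$ and $\delta=0$. ∎

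## References

* [AB] D. Allegretti, T. Bridgeland, *The monodromy of meromorphic projective structures*, arXiv:1802.02505.
* [AGB] P. Arés-Gastesi, I. Biswas, *On the symplectic structure over a moduli space of orbifold projective structures*, arXiv:1308.3353.
* [Al] C. Alley, *On the monodromy of meromorphic cyclic opers on the Riemann sphere*, arXiv:1906.04004.
* [B1] P. Boalch, *Symplectic manifolds and isomonodromic deformations*, Adv. Math. 163 (2001).
* [B2] P. Boalch, *G-bundles, isomonodromy, and quantum Weyl groups*, IMRN (2002).
* [BD] A. Beilinson, V. Drinfeld, *Opers*, arXiv:math/0501398.
* [BDHP] I. Biswas, S. Dumitrescu, S. Heller, C. Pauly, *Infinitesimal deformations of parabolic connections and parabolic opers*, arXiv:2202.09125.
* [BKN] M. Bertola, D. Korotkin, C. Norton, *Symplectic geometry of the moduli space of projective structures in homological coordinates*, Invent. Math. 210 (2017).
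* [BT] M. Bertola, S. Tarricone, *Stokes manifolds and cluster algebras*, arXiv:2104.13784.
* [BV] D. Babbitt, V. S. Varadarajan, *Formal reduction theory of meromorphic differential equations: a group theoretic view*, Pacific J. Math. 109 (1983).
* [BY] P. Boalch, D. Yamakawa, *Twisted wild character varieties*, arXiv:1512.08091.
* [F] E. Frenkel, *Opers on the projective line, flag manifolds and Bethe Ansatz*, arXiv:math/0308269.
* [FG] V. Fock, A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006).
* [GHJW] K. Guruprasad, J. Huebschmann, L. Jeffrey, A. Weinstein, *Group systems, groupoids, and moduli spaces of parabolic bundles*, Duke Math. J. 89 (1997).
* [GM] S. Gupta, M. Mj, *Meromorphic projective structures, grafting and the monodromy map*, arXiv:1904.03804.
* [Go] W. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984).
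* [I] K. Iwasaki, *Fuchsian moduli on a Riemann surface: its Poisson structure and Poincaré–Lefschetz duality*, Pacific J. Math. 155 (1992).
* [Ka] S. Kawai, *The symplectic nature of the space of projective connections on Riemann surfaces*, Math. Ann. 305 (1996).
* [Ko] D. Korotkin, *Periods of meromorphic quadratic differentials and Goldman bracket*, arXiv:1702.04705.
* [Kos] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).
* [L] B. Loustau, *The complex symplectic geometry of the deformation space of complex projective structures*, Geom. Topol. 19 (2015).
* [P] R. Penner, *Weil–Petersson volumes*, J. Differential Geom. 35 (1992).
* [Sa] A. Sanders, *The pre-symplectic geometry of opers and the holonomy map*, arXiv:1804.04716.
* [Se] T. Sérandour, *Meromorphic projective structures, opers and monodromy*, arXiv:2309.02203.
* [St] K. Strebel, *Quadratic Differentials*, Springer, 1984.
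* [T] L. Takhtajan, *On Kawai theorem for orbifold Riemann surfaces*, arXiv:1708.09052.
* [W] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations*, Interscience, 1965.
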